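\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}
\title[The Kepler problem with linear drag]{Analyticity and sharp Gevrey regularity in the Kepler problem with linear drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eccentricity vector has a limit along every solution of the Kepler problem with linear drag. Kristiansen showed that the level sets of the limiting eccentricity are $C^\infty$ manifolds, which attach to periodic orbits on a blowup of the collision, and he expected them to be Gevrey-1. We determine their exact regularity. The limiting eccentricity vector is real analytic on the whole phase space, collinear orbits included. At the collision boundary the manifolds are Gevrey-1, and in fact 1-summable, in the cube of the angular momentum. Both results have versions for drag coefficients that depend analytically on the distance. For a constant coefficient we also express the limiting eccentricity vector in closed form through Airy functions, and we find the asymptotics of the Taylor coefficients of the manifolds. This shows that the Gevrey order cannot be lowered for any eccentricity in $[0,1)$.

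\bigskip
\noindent\textbf{keywords.} Damped Kepler problem, invariant manifolds, Gevrey asymptotics, Stokes phenomenon, regularization.
\end{abstract}
\maketitle

\section{Introduction}
We study the equation
\begin{align}\label{kepler}
\ddot u+\delta\dot u+\frac{u}{|u|^3}=0,\qquad (u,\dot u)\in\cP:=(\R^3\setminus\{0\})\times\R^3 .
\end{align}
The case of main interest is a constant drag coefficient $\delta>0$. More generally, we allow $\delta=\delta(|u|)$ subject to the following assumption, which is in force throughout:
\begin{align}\label{A}
\delta\ \text{ is positive and real analytic on } [0,\infty),\qquad \int_0^\infty\delta(r)\,dr=\infty .
\end{align}
Write $r=|u|$ and $n=u/r$. The energy, the angular momentum and the eccentricity vector,
\begin{align*}
E=\tfrac12|\dot u|^2-\frac1r,\qquad L=u\wedge\dot u,\qquad \cE=\dot u\wedge L-n,
\end{align*}
evolve according to
\begin{align}\label{evol}
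\dot E=-\delta|\dot u|^2,\qquad \dot L=-\delta L,\qquad \dot\cE=-2\delta\,\dot u\wedge L .
\end{align}

Margheri, Ortega and Rebelo \cite{MOR1,MOR2} described the global dynamics for constant $\delta$. They proved that $\cE$ converges at the end of the maximal forward interval of every solution. The limit $\cE_\infty:\cP\to\R^3$ is a continuous, rotationally equivariant first integral. In \cite{MOR3} they extended this to coefficients $\delta(|u|)$ with a positive lower bound. Related results are the first order averaging of \cite{HC} and the formal series for spiraling solutions in \cite{Har}. Nonlinear drag laws lead to different behaviour, including circularization \cite{KO}.

The best regularity results that we know of are due to Kristiansen \cite{K}. After a blowup of the collision, he identified the sets $|\cE_\infty|=\eps\in(0,1)$ as stable sets of nonhyperbolic periodic orbits, and proved that they are $C^\infty$ manifolds depending smoothly on $\eps$. He also showed that $\cE_\infty=0$ corresponds to a curve which is Gevrey-1 in $|L|^3$. He suggested that the two-dimensional manifolds are Gevrey-1 as well, but left this open. The summable normal forms of \cite{DK} are local near an equilibrium and do not cover these periodic orbits.

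We prove the Gevrey-1 property and show that it is optimal for every eccentricity. We also show that the loss of analyticity occurs only at the collision boundary: the full vector $\cE_\infty$ is real analytic on all of $\cP$.

The obstacle in the action-angle coordinates of \cite{K} is that the frequency depends on the action, so that solutions with complex initial data leave every complex neighbourhood of the real phase space. We use the regularizations of Burdet \cite{Bur} and Moser \cite{Mos} instead, which make the frequency constant. The return map is then holomorphic and tangent to the identity along a manifold of fixed points. We study it on six petals, as in the Leau--Fatou flower theorem, and apply the Ramis--Sibuya theorem. Gevrey and summability properties of parabolic invariant curves have been obtained in other settings in \cite{BFM,LH}.

For optimality we use that the problem with constant $\delta$ can be solved by Airy functions. In the time $T=e^{-\delta t}$, equation \eqref{kepler} is a two-body problem with mass proportional to $T^{-2}$. As we recall it, this mass law is one of the cases that Gel'fgat \cite{Gel} integrated by Bessel functions (see also the survey \cite{Ber}). We have not been able to consult \cite{Gel}, and we claim no priority for the solvability itself. What we need is a formula for $\cE_\infty$ and its Stokes phenomenon, and we derive both in full.

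\subsection{Outline}
Section~\ref{sec:results} recalls the coordinates of \cite{K} and states four theorems. Analyticity is proved in Section~\ref{sec:an} and summability in Section~\ref{sec:gev}. These two sections use only \eqref{A}. For constant $\delta$, the closed formula is proved in Section~\ref{sec:airy} and the coefficient asymptotics in Section~\ref{sec:sharp}. In Section~\ref{sec:disc} we describe the limit $|\cE_\infty|\to1$, and show by an example that divergence can fail when $\delta$ is not constant.

\section{Regularity of the invariant manifolds}\label{sec:results}
Let $l=|L|>0$. Following \cite{K}, put $r=l^2r_1$ and $v=l\dot r$, and multiply the vector field by $l^3$. This gives
\begin{align}\label{red}
r_1'=v+2\delta r_1l^3,\qquad v'=-\frac{r_1-1}{r_1^3}-2\delta vl^3,\qquad l'=-\delta l^4,
\end{align}
with $\delta=\delta(l^2r_1)$. The system extends to the invariant plane $l=0$, which we call the collision boundary. We mostly replace $(r_1,v)$ by
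\begin{align*}
z=(z_1,z_2):=\left(r_1^{-1}-1,\,v\right).
\end{align*}
With $n^\perp=l^{-1}L\wedge n$ we have $\cE=z_1n-z_2n^\perp$. On $l=0$ the function $H=\frac12|z|^2$ is conserved. Its zero set is the equilibrium $q_1$ given by $z=0$, and its level sets $\Gamma_1(h)$ with $0<h<\frac12$ are periodic orbits. The orbits with $H\ge\frac12$ have unbounded $r_1$. We write $W^s$ for stable sets with respect to \eqref{red} in $l\geq0$.

The vector $\cE_\infty$ lies in the orbital plane. By equivariance, the relations
\begin{align*}
\cE_\infty=z_{\infty,1}\,n-z_{\infty,2}\,n^\perp,\qquad H_\infty=\tfrac12|z_\infty|^2=\tfrac12|\cE_\infty|^2
\end{align*}
define $z_\infty$ and $H_\infty$ as functions of $(z,l)$.

Let $K$ be a compact set of real parameters $\mu$. We call $F(\mu,l)$ \emph{$k$-summable in $l$} if it extends holomorphically to $U\times\{0<|l|<l_0,\ |\arg l|<\theta\}$, where $U$ is a complex neighbourhood of $K$ and $\theta>\pi/(2k)$, and if on this set
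\begin{align}\label{gev}
\Big|F(\mu,l)-\sum_{\nu<N}F_\nu(\mu)l^\nu\Big|\le CA^N\,N!^{1/k}\,|l|^N\qquad\text{for all }N\ge0,
\end{align}
with holomorphic coefficients $F_\nu$. Such an $F$ is the Borel--Laplace sum of its Taylor series \cite{Bal}. By Cauchy's estimates it is smooth up to $l=0$, analytic in $\mu$, and Gevrey-$\frac1k$ in $l$. The last property means that $|\partial_l^NF|\le CA^NN!^{1+1/k}$ for small $l\ge0$.

\subsection{Main results}
\begin{theorem}\label{th1}\textnormal{(Analyticity.)}
The map $\cE_\infty$ is real analytic on $\cP$, and $|\cE_\infty|<1$ if and only if $L\ne0$. For $0<h<\frac12$, the set $W^s(\Gamma_1(h))\cap\{l>0\}$ is the regular level set $H_\infty=h$ of the real analytic function $H_\infty$. The set $W^s(q_1)\cap\{l>0\}=\{H_\infty=0\}$ is a single orbit.
\end{theorem}

\begin{theorem}\label{th2}\textnormal{(Summability at $l=0$.)}
Fix $\eps_0\in(0,1)$ and set $z_\infty(z,0)=z$. Then $z_\infty(\cdot,l)$ and its inverse $\Psi(\cdot,l)$ are $3$-summable in $l$, with the parameter ranging over the closed disc of radius $\eps_0$. In particular, the single map $\Psi$ parametrizes all the local stable manifolds with $2h\le\eps_0^2$:
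\begin{align*}
W^s_{loc}(q_1):\ z=\Psi(0,l),\qquad W^s_{loc}(\Gamma_1(h)):\ z=\Psi(\zeta,l),\quad |\zeta|^2=2h .
\end{align*}
For $\eps=\sqrt{2h}$ in a compact subset of $(0,1)$, the manifold $W^s_{loc}(\Gamma_1(h))$ is also a graph
\begin{align}\label{graph}
z=R(\eps,f,l)(\cos f,\sin f),\qquad f\in\R/2\pi\mathbb Z,\qquad R(\eps,f,0)=\eps,
\end{align}
with $R$ $3$-summable in $l$. If $\delta$ is constant, then $z_\infty$, $\Psi$ and $R$ are $1$-summable, hence Gevrey-1, as functions of $x=\delta l^3$.
\end{theorem}

The remaining two theorems concern constant $\delta$. Define the positive entire function
\begin{align}\label{alpha}
\alpha(s)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-sk-\delta^2k^3/6}\,\frac{dk}{\sqrt k}
=\frac{\pi}{(4\delta)^{1/3}}\left(\Ai^2+\Bi^2\right)\!\left(-\frac{s}{(2\delta^2)^{1/3}}\right).
\end{align}
(Positivity refers to real $s$. For the second equality see \cite[\S9.11]{DLMF}.)

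\begin{theorem}\label{th3}\textnormal{(Closed formula.)}
Let $\delta$ be constant, and put
\begin{align*}
p=\dot u+\delta u,\qquad s=\frac1r-\frac12|p|^2,\qquad w=\alpha(s)p-\delta\alpha'(s)n .
\end{align*}
Then, everywhere on $\cP$,
\begin{align}\label{formula}
\cE_\infty=n-2\,\frac{n+(n\cdot w)w}{1+|w|^2}.
\end{align}
\end{theorem}

To include $W^s(q_1)$ in the last statement, set $R(0,f,l):=\Psi(0,l)\cdot(\cos f,\sin f)$. Let $\psi$ and $M$ be the eccentric and mean anomalies belonging to the eccentricity $\eps$ and the true anomaly $f$:
\begin{align}\label{anom}
e^{i\psi}=\frac{\eps+\cos f+i\sqrt{1-\eps^2}\,\sin f}{1+\eps\cos f},\qquad M=\psi-\eps\sin\psi .
\end{align}

\begin{theorem}\label{th4}\textnormal{(Optimality.)}
Let $\delta$ be constant, and fix $\eps\in[0,1)$ and $f$. The Taylor series $\sum_N R_Nx^N$ of $R(\eps,f,\cdot)$ with respect to $x=\delta l^3$ satisfies
\begin{align}\label{coef}
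R_N=-\frac{1-\eps^2}{\pi}\,\frac{3^N(N-1)!}{(1-\eps^2)^{3N/2}}\left[\cos\Big(M-\frac{N\pi}2\Big)+\cO\Big(\frac1N\Big)\right],\qquad N\to\infty .
\end{align}
Hence $\limsup_N(|R_N|/N!)^{1/N}=3(1-\eps^2)^{-3/2}$. None of the manifolds $W^s(q_1)$ and $W^s(\Gamma_1(h))$, $0<h<\frac12$, is analytic, or Gevrey-$\gamma$ in $x$ with $\gamma<1$, at any point of its boundary $l=0$.
\end{theorem}

For $\eps>0$, the function $R(\eps,f,\cdot)$ describes the intersection of the manifold with a fixed transverse half-plane. The divergence therefore does not depend on the choice of parametrization.

\section{Proof of Theorem \ref{th1}}\label{sec:an}
The proof has four steps. We regularize the equation and show that $E\to-\infty$. We then derive a holomorphic return map near $E=-\infty$ and construct its first integrals on sectors. Finally we identify $\cE_\infty$ in terms of one of them.

\subsection{Regularization}
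Introduce the time $\sigma$ by $dt=r\,d\sigma$, and the variables
\begin{align*}
a=r\dot u,\qquad g=u\cdot\dot u,\qquad b=g\dot u-n .
\end{align*}
Then $u=ga-rb$, $L=a\wedge b$ and $\cE=2Eu-b$. By \eqref{evol}, $\cE_\sigma=-2\delta\,(2(1+Er)u-ga)$, and we obtain the closed system
\begin{equation}\label{reg}
\begin{gathered}
a_\sigma=b-\delta ra,\qquad b_\sigma=2(E-\delta g)a,\\
r_\sigma=g,\qquad g_\sigma=1+2Er-\delta rg,\qquad E_\sigma=-2\delta(1+Er).
\end{gathered}
\end{equation}
It is analytic also at $r=0$. Points coming from $\cP$ satisfy
\begin{align}\label{con}
|a|^2=2r(1+Er),\qquad a\cdot b=g(1+2Er),\qquad |b|^2=1+2Eg^2 .
\end{align}
Conversely, a point with $r>0$ that satisfies \eqref{con} comes from $(u,\dot u)=(ga-rb,\,a/r)\in\cP$.

Consider a solution of \eqref{reg} that starts in $\cP$. By analyticity in $\sigma$, it satisfies \eqref{con} for as long as it exists. At a zero of $r$ we get $a=0$, $g=0$ and $r_{\sigma\sigma}=1$. Thus $r\ge0$, the zeros of $r$ are isolated, and between them the solution is a reparametrized solution of \eqref{kepler}. Since $L_\sigma=-\delta rL$, zeros of $r$ occur only if $L\equiv0$. In that case $\cE$ is constant between the zeros, and hence constant for all $\sigma$ by continuity.

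\begin{lemma}\label{lem:E}
Every solution of \eqref{reg} that starts in $\cP$ exists for all $\sigma\ge0$, and $E\to-\infty$ as $\sigma\to\infty$.
\end{lemma}
\begin{proof}
Both $E$ and $l$ are nonincreasing. Put $\Phi(r)=\int_0^r\delta$ and $r_*=\max\{r(0),l(0)^2\}$. While $r\ge r_*$ we have
\begin{align*}
\frac d{dt}\big(\dot r+\Phi(r)\big)=\frac{l^2}{r^3}-\frac1{r^2}\le0 .
\end{align*}
At $r=r_*$ we have $\dot r^2\le2E(0)+2/r_*$. Hence $\dot r\le C-\Phi(r)$ during every excursion into $r>r_*$, with $C$ independent of the excursion. As $\Phi(\infty)=\infty$, it follows that $r$ is bounded.

Consequently $|E_\sigma|\le C(1+|E|)$. By \eqref{con} and $|g|\le|a|$, all variables are bounded on any interval on which $E$ is bounded. The solution therefore exists for all $\sigma\geq0$.

Suppose that $E$ is bounded below. Then the solution has a nonempty $\omega$-limit set, on which $E$ is constant. Along an orbit in this set $1+Er=0$, so $r$ is constant and $g\equiv0$. But then $g_\sigma=-1$, a contradiction.
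\end{proof}

If $L\neq0$, the lemma shows that $\sigma\in[0,\infty)$ covers the maximal forward interval of \eqref{kepler}. If $L=0$, then $\cE$ is constant. In both cases $\cE_\infty$ is the limit of $\cE$ as $\sigma\to\infty$.

\subsection{The return map}
For $E<0$, put $\kappa=(-2E)^{-1/2}$ and $d\sigma=\kappa\,d\tau$, and define $Z=(X,Y)\in\R^4\times\R^4$ by
\begin{align*}
X=(X_0,\bar X)=\left(1-\frac r{\kappa^2},\frac a\kappa\right),\qquad Y=(Y_0,\bar Y)=\left(-\frac g\kappa,\,b\right).
\end{align*}
The relations \eqref{con} say that $Z\in\Sigma:=\{|X|=|Y|=1,\ X\cdot Y=0\}$. With $e_0=(1,0,0,0)$, the system \eqref{reg} becomes
\begin{equation}\label{moser}
\begin{aligned}
X_\tau&=Y+2\delta\kappa^3(X_0X-e_0),\\
Y_\tau&=-X+2\delta\kappa^3Y_0X,\\
\kappa_\tau&=-\delta\kappa^4(1+X_0),
\end{aligned}
\end{equation}
where $\delta=\delta(\kappa^2(1-X_0))$. Moreover,
\begin{align}\label{EZ}
\cE=\cE(Z):=Y_0\bar X-X_0\bar Y,\qquad L=\kappa\,\bar X\wedge\bar Y,\qquad |\cE|^2+|\bar X\wedge\bar Y|^2=1\ \text{ on }\Sigma .
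\end{align}

We now allow $Z$ and $\kappa$ to be complex, while $\tau$ remains real. Let $B_\rho\subset\C^8$ be the open ball of radius $\rho$ about the origin, so that $\Sigma\subset B_2$. Put $\delta_0=\delta(0)$.

\begin{lemma}\label{lem:map}
The time $\pm2\pi$ maps $\Pi^{\pm1}$ of \eqref{moser} are holomorphic for $Z\in B_6$ and small $|\kappa|$, and
\begin{align}\label{Pi}
\Pi^{\pm1}(Z,\kappa)=\left(Z+\cO(\kappa^5),\ \kappa\mp2\pi\delta_0\kappa^4+\cO(\kappa^6)\right)
\end{align}
uniformly in $Z$.
\end{lemma}
\begin{proof}
Write the first two equations as $Z_\tau=JZ+\delta\kappa^3F(Z)$, where $J(X,Y)=(Y,-X)$. The matrices $e^{J\tau}$ are unitary, $e^{J\pi}=-I$, and $F$ is an even polynomial. For $|\tau|\le2\pi$ we have
\begin{align*}
Z(\tau)=e^{J\tau}Z+\cO(\kappa^3),\qquad \kappa(\tau)=\kappa+\cO(\kappa^4),\qquad \delta=\delta_0+\cO(\kappa^2).
\end{align*}
Variation of constants gives
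\begin{align*}
Z(\pm2\pi)=Z+\delta_0\kappa^3\int_0^{\pm2\pi}e^{-J\tau}F(e^{J\tau}Z)\,d\tau+\cO(\kappa^5).
\end{align*}
The integrand changes sign under $\tau\mapsto\tau+\pi$, so the integral vanishes. The formula for $\kappa$ follows because $X_0(\tau)$ has mean $\cO(\kappa^3)$ over a period.
\end{proof}

\subsection{First integrals on sectors}
For $j\in\mathbb Z/6\mathbb Z$ let
\begin{align*}
S_j=\{0<|\kappa|<\kappa_0,\ |\arg\kappa-j\pi/3|<\pi/4\}.
\end{align*}
Given $(Z,\kappa)\in B_5\times S_j$, write $(Z_N,\kappa_N)$, $N\geq1$, for its iterates under $\Pi$ if $j$ is even, and under $\Pi^{-1}$ if $j$ is odd.

\begin{lemma}\label{lem:petal}
If $\kappa_0$ is small, then all these iterates are defined, $\sum_N|\kappa_N|^5=\cO(\kappa^2)$, and $Z^j(Z,\kappa):=\lim_NZ_N$ exists. The function $Z^j$ is holomorphic on $B_5\times S_j$ and satisfies
\begin{align}\label{near}
Z^j(Z,\kappa)=Z+\cO(\kappa^2).
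\end{align}
It takes the same value at a point and at its image under $\Pi$, whenever both lie in $B_5\times S_j$.
\end{lemma}
\begin{proof}
In the coordinate $y=1/(6\pi\delta_0\kappa^3)$, the map $\Pi^{\pm1}$ acts by $y\mapsto y\pm1+\cO(\kappa^2)$. We take $\kappa_0$ so small that the error term has modulus at most $\frac14$ for $|\kappa|\le2\kappa_0$.

Let $j$ be even. Then $|\arg y|<3\pi/4$, and therefore $|y+N|\ge\cos(3\pi/8)(|y|+N)$. As long as the preceding iterates stay in $B_6\times\{|\kappa|\le2\kappa_0\}$, we get
\begin{align*}
|y_N|\ge|y+N|-\frac N4\ge\frac{|y|+N}8 .
\end{align*}
In particular $|\kappa_N|\le2|\kappa|$. By \eqref{Pi}, the total displacement of $Z$ is at most
\begin{align*}
C\sum_{N\ge0}(|y|+N)^{-5/3}=\cO(|y|^{-2/3})=\cO(\kappa^2).
\end{align*}
So the iterates never leave that set, and $Z_N$ converges uniformly. For odd $j$, replace $y$ by $-y$. The invariance is immediate from the definition.
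\end{proof}

\subsection{Completing the proof}
Let $Z\in\Sigma$ and $0<\kappa<\kappa_0$. Since $\kappa_N\to0$, the solution of \eqref{moser} satisfies $Z(2\pi N+\tau)-e^{J\tau}Z_N\to0$, uniformly for $\tau\in[0,2\pi]$. The polynomial $\cE(Z)$ is invariant under $e^{J\tau}$. Hence $\cE$ converges, and
\begin{align}\label{Einf}
\cE_\infty=\cE\big(Z^0(Z,\kappa)\big).
\end{align}
Now take any point of $\cP$. By Lemma~\ref{lem:E}, there is a time $\sigma_0$ at which the solutions starting near this point satisfy $E<0$ and $\kappa<\kappa_0$. The time $\sigma_0$ map of \eqref{reg} is real analytic, and so is the right hand side of \eqref{Einf}. Thus $\cE_\infty$ is real analytic on $\cP$.

Next, \eqref{moser} gives $(\bar X\wedge\bar Y)_\tau=2\delta\kappa^3X_0\,\bar X\wedge\bar Y$. As in Lemma~\ref{lem:map}, one period multiplies this vector by $\exp\cO(\kappa_N^5)$. The product of these factors converges to a nonzero number. By \eqref{EZ}, $|\cE_\infty|<1$ exactly when $L\ne0$. Since also $l\le\kappa\to0$, every orbit of \eqref{red} with $l>0$ approaches the set $\{l=0,\ H=H_\infty\}$, and $H_\infty<\frac12$. This identifies the stable sets with the level sets of $H_\infty$.

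It remains to prove that the level sets are regular. For $|z|<1$ put $\lambda(z)=(1-z_1^2-z_2^2)^{1/2}$. Then $\kappa=l/\lambda$. In the frame $(n,n^\perp,L/l)$ we have
\begin{align*}
X=(1-\lambda^2r_1,\ \lambda r_1v,\ \lambda,\ 0),\qquad Y=(-\lambda r_1v,\ r_1v^2-1,\ v,\ 0).
\end{align*}
So $Z=Z(z)$ is an analytic function of $z$ alone. Fix $\eps_1<1$. Let $U$ be a convex complex neighbourhood of the disc $|z|\le\eps_1$, so small that $Z(U)\subset B_2$ and $|\arg\lambda|<\pi/40$ on $U$. For small $l_0$ let
\begin{align*}
V_j=\{0<|l|<l_0,\ |\arg l-j\pi/3|<\pi/5\}.
\end{align*}
Then
\begin{align}\label{zj}
z^j_\infty(z,l):=(\cE_1,-\cE_2)\big(Z^j(Z(z),l/\lambda(z))\big)=z+\cO(l^2)
\end{align}
is holomorphic on $U\times V_j$. By \eqref{Einf}, $z^0_\infty=z_\infty$ for real $z$ and $l>0$. By Cauchy's estimates, $z_\infty(\cdot,l)$ is $C^1$-close to the identity on $|z|\le\eps_1$ when $l$ is small.

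Every orbit with $l>0$ enters such a region, for some $\eps_1<1$, and stays there. Since $H_\infty$ is a first integral, it follows that $dH_\infty\ne0$ wherever $H_\infty>0$. In the same region, the set $z_\infty=0$ is a graph over $l$. This graph is locally invariant, so it is part of one orbit, which every orbit in $\{H_\infty=0\}$ must join. This proves Theorem~\ref{th1}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec:gev}
We use the Ramis--Sibuya theorem, together with the Cauchy--Heine formula for the coefficients, in the following form \cite{RS,HS,Bal}.

\begin{lemma}\label{lem:RS}
Let finitely many open sectors $V_j$ with vertex $0$, numbered cyclically in counterclockwise order, cover a punctured disc, with only consecutive sectors overlapping. Let $F^j$ be bounded holomorphic functions on $V_j$ with values in a Banach space. Suppose that $\|F^{j+1}-F^j\|\le Ce^{-c/|l|^k}$ on each overlap, for some $c>0$. Then there is one series $\sum_NF_Nl^N$ for which every $F^j$ satisfies the estimates \eqref{gev} on proper subsectors of $V_j$. If $\gamma_j$ is a radial segment starting at $0$ in the $j$th overlap, then for some $A>0$
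\begin{align}\label{CH}
F_N=\frac1{2\pi i}\sum_j\int_{\gamma_j}\frac{F^{j+1}(l)-F^j(l)}{l^{N+1}}\,dl+\cO(A^N).
\end{align}
\end{lemma}
When there are only two sectors, the two components of their intersection count as the two overlaps. The next lemma supplies the exponential estimate.

\begin{lemma}\label{lem:exp}
On each closed subsector of $S_j\cap S_{j+1}$ there are $C,c>0$ such that $|Z^{j+1}-Z^j|\le Ce^{-c/|\kappa|^3}$ for all $Z\in B_2$ and all small $|\kappa|$.
\end{lemma}
\begin{proof}
By \eqref{near} and Cauchy's estimates, after decreasing $\kappa_0$, the map $Z^j(\cdot,\kappa)$ is injective on $B_4$. It has an inverse $K(\zeta,\kappa)=\zeta+\cO(\kappa^2)$, holomorphic on $B_3\times S_j$. The coordinate $y$ maps $S_j\cap S_{j+1}$ conformally onto a sector $\Omega$ at infinity of opening $\pi/2$. Fix $\zeta\in B_3$ and define
\begin{align*}
G(y)=Z^{j+1}(K(\zeta,\kappa),\kappa)-\zeta,\qquad y\in\Omega .
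\end{align*}
Then $G=\cO(|y|^{-2/3})$, uniformly in $\zeta$.

Suppose that the disc $D(y,3)$, with centre $y$ and radius $3$, lies in $\Omega$. Let $(Z_1,\kappa_1)=\Pi(K(\zeta,\kappa),\kappa)$, and let $y_1$ correspond to $\kappa_1$. Then $|y_1-y-1|\le\frac14$, so $\kappa_1\in S_j\cap S_{j+1}$. The invariance of $Z^j$ gives $Z_1=K(\zeta,\kappa_1)$. The invariance of $Z^{j+1}$ then gives $G(y_1)=G(y)$. Since $y_1\ne y$, the mean of $G'$ over the segment $[y,y_1]$ is zero. Therefore
\begin{align*}
|G'(y)|\le\frac58\sup_{D(y,5/4)}|G''|\le\frac58\cdot\frac47\sup_{D(y,3)}|G'|\le\frac12\sup_{D(y,3)}|G'| .
\end{align*}
Let $d(y)$ be the distance from $y$ to $\partial\Omega$. The derivative $G'$ is bounded where $d\ge1$. Iterating the last inequality therefore gives $|G'(y)|\le C2^{-d(y)/3}$ for $d(y)\geq1$.

On a closed subsector we have $d(y)\ge c|y|$ for large $|y|$. Integrating along the ray from $y$ to infinity, where $G$ tends to zero, we get $|G(y)|\le Ce^{-c|y|}$ with new constants, uniformly in $\zeta$. Taking $\zeta=Z^j(Z,\kappa)$ completes the proof.
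\end{proof}

Choose $\eps_1\in(\eps_0,1)$ in \eqref{zj}. For $z\in U$ and $l\in V_j\cap V_{j+1}$, the number $l/\lambda(z)$ lies in a fixed closed subsector of $S_j\cap S_{j+1}$. Hence
\begin{align}\label{flat}
z_\infty^{j+1}-z_\infty^j=\cO\big(e^{-c/|l|^3}\big).
\end{align}
We apply Lemma~\ref{lem:RS} with $k=3$ in the space of bounded holomorphic maps on $U$. The opening $2\pi/5$ of $V_0$ exceeds $\pi/3$, so $z_\infty=z^0_\infty$ is $3$-summable.

By \eqref{zj}, the maps $z^j_\infty(\cdot,l)$ have holomorphic inverses $\Psi^j(\cdot,l)$ on a fixed complex neighbourhood of the disc of radius $\eps_0$. These inverses are uniformly Lipschitz, so their differences also satisfy \eqref{flat}.

Similarly, insert $z=\rho(\cos f,\sin f)$ into the equation $(z^j_{\infty,1})^2+(z^j_{\infty,2})^2=\eps^2$. It takes the form $\rho^2+\cO(l^2)=\eps^2$. For $(\eps,f)$ in a complex neighbourhood of the given compact set, it has a unique root $\rho=R^j(\eps,f,l)$ near $\eps$. This root is simple, uniformly in $l$, so the differences $R^{j+1}-R^j$ satisfy \eqref{flat} as well. Lemma~\ref{lem:RS} now shows that $\Psi=\Psi^0$ and $R=R^0$ are $3$-summable. By Theorem~\ref{th1}, they describe the local stable manifolds.

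Finally, let $\delta$ be constant. Then \eqref{moser} is invariant under $\kappa\mapsto e^{2\pi i/3}\kappa$, and so
\begin{align*}
z^{j+2}_\infty(z,e^{2\pi i/3}l)=z_\infty^j(z,l).
\end{align*}
The six functions thus reduce to two functions of $x=\delta l^3$, defined on the sectors $|\arg(\pm x)|<3\pi/5$, and their difference is $\cO(e^{-c/|x|})$. The same holds for $\Psi^j$ and $R^j$. Lemma~\ref{lem:RS} with $k=1$ completes the proof.\qed

\section{Proof of Theorem \ref{th3}}\label{sec:airy}
From now on $\delta$ is constant, unless stated otherwise. The substitution $u(t)=\delta^{-2/3}\tilde u(\delta t)$ reduces \eqref{kepler} to the case $\delta=1$. It preserves $n$, $w$, $\cE$, $z$ and $x=\delta l^3$. We therefore assume that $\delta=1$.

\subsection{The function $\alpha$}
We need the following properties of the Airy function \cite[\S\S9.2, 9.7]{DLMF}. With $y_\pm=e^{\pm i\pi/3}y$,
\begin{align}\label{airy1}
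(\Ai^2+\Bi^2)(-y)=4\Ai(y_+)\Ai(y_-),\qquad \Ai(-y)=e^{i\pi/3}\Ai(y_+)+e^{-i\pi/3}\Ai(y_-).
\end{align}
As $y\to\infty$ in closed subsectors of $|\arg y|<\pi$,
\begin{align}\label{airy2}
\Ai(y)=\frac{\exp(-\frac23y^{3/2})}{2\sqrt\pi\,y^{1/4}}\left(1-\frac5{48}y^{-3/2}+\cO(y^{-3})\right).
\end{align}
Define a holomorphic function $m$ on $|\arg\xi|<\pi$ by
\begin{align*}
m(\xi)=(2s)^{1/2}\alpha(s),\qquad \xi=(2s)^{-3/2},\qquad |\arg s|<2\pi/3 .
\end{align*}

\begin{lemma}\label{lem:alpha}
The following hold.
\begin{enumerate}
\item $m(\xi)=1+\cO(\xi^2)$ as $\xi\to0$ in closed subsectors of $|\arg\xi|<\pi$.
\item The difference $\beta(\xi):=m(\xi)-m(-\xi)$ satisfies
\begin{align*}
\beta=-ie^{-i/(3\xi)}(1+\cO(\xi)),\qquad 3\xi^2\beta'=i\beta\,(1+\cO(\xi))
\end{align*}
as $\xi\to0$ in closed subsectors of $0<\arg\xi<\pi$.
\item $2\alpha\alpha''-\alpha'^2+2s\alpha^2=1$.
\end{enumerate}
\end{lemma}
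\begin{proof}
Put $y=2^{-1/3}s$. By \eqref{alpha} and \eqref{airy1}, $\alpha(s)=2^{4/3}\pi\Ai(y_+)\Ai(y_-)$. We have $\frac43y_\pm^{3/2}=\pm i/(3\xi)$. So the exponentials and the first corrections in \eqref{airy2} cancel in the product, which gives (1).

For $0<\arg\xi<\pi$, replacing $\xi$ by $e^{-i\pi}\xi$ replaces $s$ by $e^{2\pi i/3}s$. By \eqref{airy1},
\begin{align*}
(2s)^{-1/2}\beta&=\alpha(s)-e^{i\pi/3}\alpha(e^{2\pi i/3}s)\\
&=2^{4/3}\pi\Ai(y_+)\left[\Ai(y_-)-e^{i\pi/3}\Ai(-y)\right]=-2^{4/3}\pi e^{2\pi i/3}\Ai(y_+)^2 .
\end{align*}
Now \eqref{airy2} gives the first formula in (2). The second follows by applying Cauchy's estimate to the error term.

Finally, \eqref{alpha} gives
\begin{align*}
\alpha'''+2s\alpha'+\alpha=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{d}{dk}\left(2\sqrt k\,e^{-sk-k^3/6}\right)dk=0 .
\end{align*}
Hence the left hand side of (3) is constant. By (1), its limit as $s\to\infty$ is $1$.
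\end{proof}

\subsection{A conservation law}
Equation \eqref{kepler} gives
\begin{align*}
\dot p=-\frac n{r^2},\qquad \dot s=\frac1r,\qquad \dot n=\frac{p-(n\cdot p)n}{r}.
\end{align*}
Differentiating $w=\alpha p-\alpha'n$ and using $1/r=s+\frac12|p|^2$, we find
\begin{align*}
\alpha r\,\dot w=\left[-s\alpha^2-\tfrac12\alpha^2|p|^2-\alpha\alpha''+\alpha\alpha'\,n\cdot p\right]n .
\end{align*}
By Lemma~\ref{lem:alpha}(3), the bracket equals $-\frac12(1+|w|^2)$. Put $w_1=n\cdot w$ and $\Delta=1+|w|^2$, and let $()^\circ$ denote $\alpha r\frac{d}{dt}$. Then
\begin{align}\label{nw}
n^\circ=w-w_1n,\qquad w^\circ=-\tfrac12\Delta\,n .
\end{align}
It follows that $\Delta^\circ=-w_1\Delta$ and $w_1^\circ=\frac12\Delta-1-w_1^2$. Therefore
\begin{align*}
(n+w_1w)^\circ=-w_1(n+w_1w)+\tfrac12\Delta\,n^\circ,\qquad\text{so that}\qquad\Big(\frac{n+w_1w}{\Delta}\Big)^\circ=\frac12n^\circ .
\end{align*}
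Thus the right hand side of \eqref{formula}, which we denote by $\cE^\sharp$, is a first integral.

\begin{remark}
The system \eqref{nw} is the undamped Kepler problem at energy $-\frac12$, with position $2n/\Delta$ and velocity $w$, in a new time. The vector $\cE^\sharp$ is its eccentricity vector. The Airy functions arise because the Levi-Civita type substitution $e^tu=W^2$ turns the planar problem into $2W_{ss}+sW=0$.
\end{remark}

\subsection{Identifying the limit}
If $L=0$, then $w$ is parallel to $n$, and $\cE^\sharp=-n=\cE_\infty$.

Let $L\neq0$, and use components with respect to $(n,n^\perp)$. Put
\begin{align*}
\tilde v=z_2+xr_1,\qquad \eta=1-z_1^2-\tilde v^2 .
\end{align*}
Then $p=l^{-1}(\tilde v,1+z_1)$ and $2s=\eta/l^2$. Where $\eta>0$, we have $\xi=x\eta^{-3/2}$ and $\alpha'(s)=-\xi(m+3\xi m')$, and hence
\begin{align}\label{wred}
w=\eta^{-1/2}m(\xi)\,(\tilde v,1+z_1)+\xi\big(m(\xi)+3\xi m'(\xi)\big)(1,0).
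\end{align}
By Lemma~\ref{lem:alpha}(1), on compact subsets of $|z|<1$,
\begin{align*}
w=w^0(z)+\cO(x),\qquad w^0(z):=\frac{(z_2,1+z_1)}{\lambda(z)} .
\end{align*}
Furthermore, $\cE^\sharp=\mathcal Z_1(w)n-\mathcal Z_2(w)n^\perp$, where
\begin{align*}
\mathcal Z(w)=\left(\frac{2w_2^2}{1+|w|^2}-1,\ \frac{2w_1w_2}{1+|w|^2}\right),\qquad \mathcal Z(w^0(z))=z .
\end{align*}
So $\cE^\sharp-\cE=\cO(x)$ on these compact sets. By Theorem~\ref{th1}, along each orbit $x\to0$ and $z$ eventually stays in such a set. Hence $\cE^\sharp=\cE_\infty$.\qed

\medskip
We note for later use that $z_\infty=\mathcal Z(w)$ and $w_2>0$. Consequently $z_\infty=0$ if and only if $w=(0,1)$, and
\begin{align}\label{Lam}
(1-2H_\infty)^{-1/2}=\Lambda(w):=\frac{1+w_1^2+w_2^2}{2w_2}.
\end{align}

\section{Proof of Theorem \ref{th4}}\label{sec:sharp}
We extend $R$ to two sectors in $x$, compute the leading term of the difference, and apply \eqref{CH}.

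Fix $\eps$ and $f$, and put $z^0=\eps(\cos f,\sin f)$. In this section $\lambda$ stands for the number $\lambda(z^0)=\sqrt{1-\eps^2}$. Let
\begin{align*}
V^\pm=\{0<|x|<x_0,\ |\arg(\pm x)|<3\pi/4\}.
\end{align*}
For $z$ in a small complex neighbourhood of $z^0$ and $x\in V^\pm$, define $w^\pm(z,x)$ by \eqref{wred} with $m$ replaced by the function $\xi\mapsto m(\pm\xi)$. By Lemma~\ref{lem:alpha}(1), these functions are holomorphic and
\begin{align}\label{wpm}
w^\pm=\eta^{-1/2}(\tilde v,1+z_1)+(\xi,0)+\cO(x^2)=w^0(z)+\cO(x).
\end{align}
On the upper overlap $\pi/4<\arg x<3\pi/4$, Lemma~\ref{lem:alpha}(2) gives
\begin{align}\label{wjump}
w^+-w^-=\beta(\xi)\left[w^0(z)+(i,0)+\cO(x)\right].
\end{align}

\begin{lemma}\label{lem:jump}
There are bounded holomorphic functions $R^\pm$ on $V^\pm$, with $R^\pm(\bar x)=\overline{R^\pm(x)}$, such that $R^+$ equals $R(\eps,f,\cdot)$, as a function of $x$, for $x>0$. On the upper overlap,
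\begin{align}\label{Rjump}
R^+-R^-=i\lambda^2e^{iM}\exp\Big(-\frac{i\lambda^3}{3x}\Big)(1+\cO(x)).
\end{align}
\end{lemma}
\begin{proof}
First let $\eps>0$. Consider the equations
\begin{align*}
\Lambda\big(w^\pm(\rho(\cos f,\sin f),x)\big)=\lambda^{-1}.
\end{align*}
The left hand sides equal $(1-\rho^2)^{-1/2}+\cO(x)$. So there are unique roots $\rho=R^\pm(x)=\eps+\cO(x)$, and the $\rho$-derivatives near them are $\eps\lambda^{-3}+\cO(x)$. The symmetry under conjugation follows from uniqueness. By \eqref{Lam}, $R^+=R$ for $x>0$.

We need $\xi$ on these solutions to second order. A direct computation gives
\begin{align*}
\Lambda\big(\eta^{-1/2}(\tilde v,1+z_1)\big)=\eta^{-1/2},\qquad \nabla\Lambda=\Big(\frac{w_1}{w_2},\,1-\frac\Lambda{w_2}\Big).
\end{align*}
Hence \eqref{wpm} yields
\begin{align*}
\lambda^{-1}=\Lambda(w^\pm)=\eta^{-1/2}+x\eta^{-3/2}r_1v+\cO(x^2),
\end{align*}
that is, $\eta=\lambda^2+2xr_1v+\cO(x^2)$. At $z^0$ we have $\lambda r_1v=\eps\sin\psi$, by \eqref{anom}. Therefore
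\begin{align}\label{phase}
\frac1{3\xi}=\frac{\eta^{3/2}}{3x}=\frac{\lambda^3}{3x}+\eps\sin\psi+\cO(x).
\end{align}

Next, at the point $w=w^0(z^0)=\lambda^{-1}(\eps\sin f,1+\eps\cos f)$,
\begin{align*}
\nabla\Lambda\cdot\big(w+(i,0)\big)=\Lambda+\frac{iw_1-1}{w_2}
=\frac1\lambda\left(1+\frac{i\lambda\eps\sin f-\lambda^2}{1+\eps\cos f}\right)=\frac\eps\lambda\,e^{i\psi}.
\end{align*}
By \eqref{wjump}, at $\rho=R^-(x)$ we thus have
\begin{align*}
\Lambda(w^+)-\Lambda(w^-)=\eps\lambda^{-1}e^{i\psi}\beta(\xi)(1+\cO(x)).
\end{align*}
Subtracting the two defining equations and dividing by the $\rho$-derivative gives
\begin{align*}
R^+-R^-=-\lambda^2e^{i\psi}\beta(\xi)(1+\cO(x)).
\end{align*}
Together with Lemma~\ref{lem:alpha}(2) and \eqref{phase}, this is \eqref{Rjump}.

Now let $\eps=0$, so that $\lambda=1$ and $M=f$. The derivative $Dw^0(0)$ interchanges the two coordinates. Hence the equations $w^\pm(z,x)=(0,1)$ have unique small solutions $z^\pm(x)=\cO(x)$, and $z^+$ parametrizes $W^s_{loc}(q_1)$ for $x>0$. On these solutions $\eta=1+\cO(x^2)$, so $1/\xi=1/x+\cO(x)$. By \eqref{wjump},
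\begin{align*}
z^+-z^-=-\beta(\xi)\left[(1,i)+\cO(x)\right]=ie^{-i/(3x)}\left[(1,i)+\cO(x)\right].
\end{align*}
The functions $R^\pm=z_1^\pm\cos f+z_2^\pm\sin f$ then satisfy \eqref{Rjump}.
\end{proof}

By \eqref{Rjump} and its complex conjugate, Lemma~\ref{lem:RS} applies to $R^\pm$ with $k=1$. We take the segments in \eqref{CH} on the imaginary axis. The two integrals are complex conjugates of each other. Substituting $x=it$, we obtain for a small $t_0>0$
\begin{align*}
R_N&=2\operatorname{Re}\left[\frac{i^{-N}}{2\pi i}\int_0^{t_0}\frac{(R^--R^+)(it)}{t^{N+1}}\,dt\right]+\cO(A^N)\\
&=-\frac{\lambda^2}\pi\operatorname{Re}\left[e^{i(M-N\pi/2)}\int_0^{t_0}e^{-\lambda^3/(3t)}(1+\cO(t))\,\frac{dt}{t^{N+1}}\right]+\cO(A^N).
\end{align*}
The last integral equals $(N-1)!\,(3/\lambda^3)^N(1+\cO(1/N))$. This proves \eqref{coef}.

Of any two consecutive values of $\cos(M-N\pi/2)$, at least one has modulus at least $1/\sqrt2$. This gives the value of the $\limsup$. In particular, no bound $|R_N|\le CA^NN!^\gamma$ with $\gamma<1$ can hold.\qed

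\section{Discussion}\label{sec:disc}
For constant $\delta$, the regularity of the stable manifolds is now determined: they are analytic for $l>0$, and exactly Gevrey-1 in $l^3$ at $l=0$. We close by showing that two restrictions in our statements are necessary.

The first is the restriction to $H<\frac12$ in Theorem~\ref{th2}. It was observed in \cite[Section 6]{K} that orbits starting with $H>\frac12$ and small $l$ have $H_\infty$ close to $\frac12$. Formula \eqref{formula} gives the rate.

\begin{proposition}
Let $\delta$ be constant, fix $(r_1,v)$, and let $l\to0$. If $H=\frac12$, then $(1-2H_\infty)/l^2$ is bounded above and below by positive constants. If $H>\frac12$, then
\begin{align*}
\log(1-2H_\infty)=-\frac{2(2H-1)^{3/2}}{3\delta l^3}+\cO(|\log l|).
\end{align*}
In particular, the limit of $H_\infty$ as $l\to0$ is $\min\{H,\frac12\}$, which is not differentiable across $H=\frac12$.
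\end{proposition}
\begin{proof}
Take $\delta=1$ and $H\geq\frac12$. We have $s=(1-2H)/(2l^2)+\cO(l)$. Since $\alpha$ is decreasing, $\alpha(s)$ is bounded below by a positive constant. The Cauchy--Schwarz inequality in \eqref{alpha} gives $\alpha'^2\le\alpha\alpha''$. With Lemma~\ref{lem:alpha}(3) this yields $\alpha'^2\le1-2s\alpha^2$. Hence $|w|\le C\alpha/l$, while $w_2=\alpha/(lr_1)$. So $\Lambda(w)$ in \eqref{Lam} is comparable to $\alpha(s)/l$.

If $H=\frac12$, then $s\to0$ and the claim follows. If $H>\frac12$, then $s\to-\infty$, and Laplace's method in \eqref{alpha} gives $\log\alpha(s)=\frac13(2|s|)^{3/2}+\cO(\log|s|)$. For $H<\frac12$ the limit is $H$, by \eqref{zj}.
\end{proof}

The second is the assumption in Theorem~\ref{th4} that $\delta$ is constant. The theorem is false for some coefficients that satisfy \eqref{A}. To see this, put
\begin{align*}
r_1(l)=(1+l^6)^{-1/6},\qquad r(l)=l^2r_1(l),\qquad Q(l)=2\int_0^l\frac{1-r_1(k)}{k^6r_1(k)^3}\,r'(k)\,dk .
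\end{align*}
The map $l^2\mapsto r(l)$ is an analytic diffeomorphism of $[0,\infty)$. The formula $\delta(r(l))=\sqrt{Q(l)}/r'(l)$ therefore defines a positive analytic function of $r\in[0,\infty)$. It has $\delta(0)=1/(2\sqrt3)$ and a positive limit at infinity, so \eqref{A} holds. If $\dot l=-\delta l$, then $r=r(l)$ satisfies
\begin{align*}
\dot r=-l\sqrt Q,\qquad \ddot r+\delta\dot r=\frac{l^2Q'}{2r'}=\frac{l^2}{r^3}-\frac1{r^2},
\end{align*}
which is the radial equation of \eqref{kepler}. Thus $W^s(q_1)$ is the curve $(r_1,v)=(r_1(l),-l^2\sqrt{Q(l)})$, and this curve is analytic at $l=0$. We do not know whether there is a coefficient satisfying \eqref{A} for which $H_\infty$ itself is analytic at $l=0$.

\end{document}
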